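\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\on}{\operatorname}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Q}{\bar{\mathcal Q}}
\newcommand{\A}{\mathbb A}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\HOM}{\mathcal Hom}
\newcommand{\Av}{\on{Av}}
\newcommand{\Four}{\on{Four}}
\newcommand{\pr}{\on{pr}}
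\newcommand{\act}{\on{act}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Wald}{\mathcal W\mathrm{ald}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\head}[1]{\par\bigskip\medskip\centerline{\scshape #1}\nopagebreak}
\newcommand{\pt}[1]{\par\medskip\noindent #1\ }
\newtheorem{Lm}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\begin{document}
\title{Whittaker functors for $\GSp_4$ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lysenko proved that the Whittaker functors for $\GSp_4$ are exact
equivalences. He deduced that, on a Drinfeld compactification, cuspidal sheaves
modulo hyper-cuspidal ones form the Whittaker category. We give a shorter proof
of both results. The three Whittaker functors are treated together, as pull-back
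followed by averaging, and one application of Serre duality replaces the
stratum-by-stratum description of the categories.

We also derive his multiplicity one theorem for Waldspurger models from the
finiteness of a single map.
\end{abstract}

\head{1. Introduction}

\pt{1.1} Let $G=\GSp_4$. Let $U_2$ be a maximal unipotent subgroup,
$U_1\subset U_2$ the unipotent radical of the stabilizer of a line, and $U_0$ the
center of the Heisenberg group $U_1$. The successive quotients of
$1\subset U_0\subset U_1\subset U_2$ are vector groups. So an automorphic form can
be expanded in Fourier series along $U_0$, its constant term along $U_1/U_0$, and
the nonconstant terms of the latter series along $U_2/U_1$. Each step is undone
by summing the coefficients. For a cusp form, the only information missing from
the resulting Whittaker coefficients is the part with zero constant term along
$U_0$. That part is called hyper-cuspidal (\cite{PS}).

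\pt{1.2} Lysenko (\cite{Ly}) established the geometric version of this, on the
model of Gaitsgory's theory for $\GL_n$ (\cite{G}). Let $X$ be a curve with
canonical bundle $\Omega$, and let $\Q_1$ classify $G$-bundles $M$ with a nonzero
map $\Omega\to M$. Each of the three steps corresponds to a map of stacks
$\pi:Z\to Y$, whose fibres index the coefficients. The basic theorem
(\cite{Ly}, Theorem~1) says that $\pi_!$ is a t-exact equivalence between the
appropriate Whittaker categories, and agrees with $\pi_*$ on them. It leads to an
equivalence
\begin{equation}\label{main}
\D_{cusp}(\Q_1)/\D_{hcusp}(\Q_1)\iso \D^W(\Q_3)
\end{equation}
compatible with the Hecke functor $\HH^\gamma$. We prove the basic theorem in
Sect.~2--3, the equivalence (\ref{main}) in Sect.~4, and the compatibility in
Sect.~5.

\pt{1.3} The only earlier proof we know is that of \cite{Ly}, which follows
(\cite{G}, Sect.~4--7) and refers to it for several steps. There the stacks are
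stratified, and the Whittaker category of each stratum is identified with the
derived category of an auxiliary stack. Each functor is constructed twice, on
strata and by a compatible system of Fourier transforms, and the two
constructions are compared. Cuspidality requires in addition Eisenstein functors
and a Whittaker functor for a Levi subgroup. The Hecke compatibility requires
stacks of sections with poles, which are stratified in turn.

We use none of these constructions. We show that $\pi_!$ is an equivalence
locally on $Y$, with inverse $\Av\circ\pi^*$ for an averaging functor $\Av$. The
one global input is Lemma~\ref{key}: a character that is trivial on the stabilizer
of a point comes from a regular differential. This lemma determines the support
of $\Av$, and shows that equivariance may be tested at a single point of $X$. The
three steps differ only in a table of vector bundles and one short verification.
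Once the functors are known to be averages, cuspidality reduces to integration in
stages. The Hecke compatibility holds because modifications at distinct points
commute.

The ingredients have the following origins. The groupoids and the use of the
Fourier transform are due to Gaitsgory, who credits a suggestion of Drinfeld.
Identity (\ref{four}) below occurs in (\cite{Ly}, Sect.~3.5). Vanishing forced by a
stabilizer is the argument used for irrelevant strata in \cite{FGV}. For the
independence of the auxiliary point compare \cite{G,G2}. Whittaker coefficients
are defined by pull-back and averaging in \cite{B}, for $\mathcal D$-modules and
infinite-dimensional groups. Our contribution is to show that these ideas, applied
to individual orbits, are enough. The general facts on sheaves that we need are
stated in Appendix~A.

\pt{1.4} The last part of \cite{Ly} has a main result of its own
(\emph{loc.cit.}, Theorem~4), a geometric form of Waldspurger's multiplicity one
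theorem (\cite{W}). We prove it in Sect.~6, which does not use the preceding
sections. The gain here is more modest. The fibres of the relevant map are
computed in (\cite{Ly}, Sect.~8.5), where its finiteness is also noted for $d=1$.
Using finiteness directly avoids the coordinates, the separate treatment of the
split and nonsplit cases, and the estimate of perverse degrees.

\head{2. Whittaker categories}

\pt{2.1 {\scshape Notation}} The ground field $k$ is algebraically closed of
characteristic $p>2$, and $X$ is a smooth projective connected curve. Stacks are
locally of finite type over $k$, and a point means a $k$-point. We write $\D(S)$
for the category of constructible $\Qlb$-complexes on $S$ that are bounded on each
quasi-compact open substack ($\ell\ne p$). Exactness refers to the perverse
t-structure. The sign $\sim$ denotes an isomorphism up to a shift and a Tate
twist. Evident $*$-pull-backs are often omitted.

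Fix a nontrivial character $\psi:\mathbb F_p\to\Qlb^*$. For a function $f$ let
$\cL(f)$ be the pull-back under $f$ of the Artin--Schreier sheaf of $\psi$. A
morphism is \emph{contractible} if it is smooth of finite type and its fibres have
the cohomology of a point.

\pt{2.2 {\scshape Drinfeld compactifications}} We view a $G$-bundle as a vector
bundle $M$ of rank 4 with a symplectic form taking values in a line bundle $\cA$.
Put $\cW=\on{Ker}(\wedge^2M\to\cA)$, and consider sections
$$
t_0:\Omega\to\cA,\qquad t_1:\Omega\to M,\qquad t_2:\Omega\to\cW,\qquad
t_3:\Omega^{-1}\to\cA
$$
subject to the Pl\"ucker relation $t_1\wedge t_2=0$. For $i=1,2,3$ the stack
$\Q_i$ classifies $G$-bundles with nonzero $t_1,\dots,t_i$. Allowing $t_i=0$ gives
the stack $\Q_{i,ex}$. The stack $\Q_{0,ex}$ classifies a point of $\Q_1$ together
with an arbitrary $t_0$. We treat three cases simultaneously:
$$
\begin{array}{c|cccc}
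r & Y & Z & \text{added section} & U\\ \hline
0 & \Q_1 & \Q_{0,ex} & t_0 & U_0\\
1 & \Q_1 & \Q_{2,ex} & t_2 & U_1\\
2 & \Q_2 & \Q_{3,ex} & t_3 & U_2
\end{array}
$$
The projection $\pi:Z\to Y$ is the relative spectrum of the symmetric algebra of a
coherent sheaf. Its fibres $Z_q$ are vector spaces, and $i_0$ denotes its zero
section.

\pt{2.3 {\scshape Characters}} Filter $U$ by its lower central series. Since
$p>2$, each term is a product of root subgroups. Those occurring in the $j$-th
graded piece are said to have height $j$.

Let $q$ be a point of $Y$, and let $D_i$ be the divisor of zeros of $t_i$. Then
$t_1$ spans a subbundle $L_1=\Omega(D_1)$ of $M$. For $r=2$ the section $t_2$ gives
a lagrangian subbundle $L_2\supset L_1$ with $\det L_2=\Omega(D_2)$. Put
$\Delta=2D_1$ for $r<2$, and $\Delta=2D_1+2D_2$ for $r=2$.

This flag defines a form $\cU=\cU_r\subset\on{Aut}(M)$ of $U$ over $X$, whose
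graded pieces $\gr^j\cU$ are vector bundles. The group scheme $\cU$ fixes all the
sections that make up a point $z\in Z_q$. So twisting $q$ and $z$ by torsors
gives maps $\Bun_{\cU}\to Y$ and $\Bun_{\cU}\to Z$. We call their images
\emph{orbits}. Twisting does not change $D_i$, $\gr^j\cU$ or $Z_q$. A substack is
\emph{stable} if it is a union of orbits.

Set $V=\gr^1\cU$. A point $z\in Z_q$ is encoded by a rational section $\xi_z$ of
$V^*\otimes\Omega$:
$$
\begin{array}{c|c|c|c}
r & V & V^*\otimes\Omega & \xi_z\\ \hline
0 & L_1^2\otimes\cA^{-1} & \cA\otimes\Omega^{-1}(-2D_1) & t_0\\
1 & \HOM(L_1^\perp/L_1,L_1) & (L_1^\perp/L_1)(-D_1) & s\\
2 & \HOM(L_2/L_1,L_1)\oplus (L_2/L_1)^2\otimes\cA^{-1} &
\cO(D_2-2D_1)\oplus\cA\otimes\Omega(2D_1-2D_2) & (1,t_3)
\end{array}
$$
Here $s$ is defined by $t_2=t_1\wedge s$. In every case $\xi_z$ is a global section
of $V^*\otimes\Omega(\Delta)$. Call $z$ \emph{regular} if $\xi_z$ is a global
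section of $V^*\otimes\Omega$. Conversely,
\begin{itemize}
\item[$(*)$] every global section of $V^*\otimes\Omega$, with first component $1$
if $r=2$, equals $\xi_z$ for some $z\in Z_q$.
\end{itemize}
This is clear for $r<2$. For $r=2$ the regularity of $1$ means $D_2\ge 2D_1$, so
$\cA\otimes\Omega(2D_1-2D_2)\subset\cA\otimes\Omega$.

A global section $\xi$ of $V^*\otimes\Omega$ is a homomorphism $\cU\to\Omega$. It
induces a function $\Bun_{\cU}\to\HH^1(X,\Omega)=\A^1$, again denoted by $\xi$.
For a complex $K$ on $Y$ or $Z$ we define, at the given point,
$$
I(\cU,\xi,K)=\RG_c(\Bun_{\cU},K\otimes\cL(-\xi)).
$$
The same notation is used for other unipotent group schemes fixing the sections.

\pt{2.4 {\scshape Groupoids}} Let $y\in X$ have completed local ring $\cO_y$, and
let $D=ny$ with $n\ge1$. On the open substack $Y^y\subset Y$ where $y\notin\Delta$,
the flag and the group $\cU$ are defined in families near $y$. Let $\cU^D$ be the
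group scheme obtained from $\cU$ by allowing poles of order $jn$ at $y$ in the root
subgroups of height $j$. It has a central filtration with graded pieces
$(\gr^j\cU)(jD)$.

Let $\pr:\cH=\cH_D\to Y^y$ have fibres $\cH_q=\cU^D(\cO_y)/\cU(\cO_y)$. The map
$\act:\cH\to Y^y$ sends $(q,u)$ to the point obtained by replacing the lattice
$M\otimes\cO_y$ with $u(M\otimes\cO_y)$. This does not change the group
$\cU^D(\cO_y)$, so $\cH$ is a groupoid. Let $E\to Y^y$ be the vector bundle with
fibres $V(D)/V$. The projection $\cU\to V$ gives a map $\rho:\cH\to E$, additive
under composition. The maps $\pr$ and $\rho$ are iterated affine bundles, and
inversion exchanges $\pr$ and $\act$. So all three maps are contractible.

The residue pairing identifies $E_q^*$ with $(V^*\otimes\Omega)|_D$. Restricting
$\xi_z$ to $D$ defines an affine-linear map $\iota:Z\to E^*$ over $Y^y$. The
groupoid $\cH$ acts on $Z|_{Y^y}$ and on $E^*$, compatibly with $\iota$. We keep
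the notation $\pr,\act$ for these actions. Let $\chi$ be the function
$\langle\rho(h),\xi\rangle$ on $\cH\times_YE^*$, or its pull-back to
$\cH\times_YZ$.

The action map on $\cH_q$ factors through the natural map
$f:\cH_q\to\Bun_{\cU}$. For a global section $\xi$ of $V^*\otimes\Omega$ we have
\begin{equation}\label{res}
\langle\rho,\xi\rangle=\xi\circ f,
\end{equation}
because $\HH^1(X,\Omega)$ is identified with $k$ by the residue.

\pt{2.5 {\scshape The categories}} A complex $F$ on $Z|_{Y^y}$ or on $E^*$ is
\emph{$\cH$-equivariant} if $\act^*F\otimes\cL(-\chi)$ is a pull-back under $\pr$.
By A.1 there is then a unique isomorphism
$$
\act^*F\iso\pr^*F\otimes\cL(\chi)
$$
equal to the identity on the unit section, and it is functorial in $F$.

\begin{Def} For a stable locally closed substack $S\subset Z$, the full subcategory
$\D^W(S)\subset\D(S)$ consists of the complexes that are $\cH_{ny}$-equivariant
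over $Y^y$ for all $y$ and $n$. We call them \emph{Whittaker complexes}.
\end{Def}

By A.1 this condition can be tested on perverse cohomology sheaves. The $\cH_{ny}$
exhaust the groupoids of (\cite{Ly}, Sect.~2.6--2.8), so these are the categories of
(\emph{loc.cit.}, Sect.~2.10--2.12). In particular, we get $\D^W(\Q_1)$ by viewing
$\Q_1$ as the zero section of $\Q_{0,ex}$, and $\D^W(\Q_i)$ for $i=2,3$ by viewing
$\Q_i$ as an open substack of $\Q_{i,ex}$. Put
$$
\D'(Y)=\D(\Q_1),\quad \D^W(\Q_1),\quad \D^W(\Q_2)
\qquad\text{for } r=0,1,2 \text{ respectively.}
$$

\pt{2.6 {\scshape Large divisors}} Say that $D=ny$ is \emph{large at} $q\in Y^y$ if
$$
\HH^1\big(X,(\gr^j\cU)(jD-\Delta)\big)=0\quad\text{for all } j.
$$
By Serre duality, the case $j=1$ says that
\begin{equation}\label{inj}
\HH^0(X,V^*\otimes\Omega(\Delta))\to E_q^*\quad\text{is injective.}
\end{equation}

\begin{Lm}\label{key}
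Let $D$ be large at $q$. Then $f:\cH_q\to\Bun_{\cU}$ is contractible. If
$\xi\in E_q^*$ does not extend to a global section of $V^*\otimes\Omega$, then
$f_!\cL(\langle\rho,\xi\rangle)=0$.
\end{Lm}

\begin{proof}
As $\Delta\ge0$, the graded pieces of $\cU^D$ have no $\HH^1$. Hence
$\Gamma=\HH^0(X,\cU^D)$ is a successive extension of the vector spaces
$\HH^0(X,(\gr^j\cU)(jD))$, and every $\cU^D$-torsor on $X\times S$ is trivial for
affine $S$. The scheme $\cH_q$ classifies $\cU$-torsors with a trivialization of
the induced $\cU^D$-torsor. So $f$ is a $\Gamma$-torsor.

On a fibre of $f$, the function $\langle\rho,\xi\rangle$ is a constant plus the
pull-back of the linear form $\xi$ on $\HH^0(X,V(D))$. In view of the exact sequence
$$
\HH^0(X,V(D))\to E_q\to\HH^1(X,V)\to0,
$$
this form vanishes exactly when $\xi$ lies in
$\HH^1(X,V)^*=\HH^0(X,V^*\otimes\Omega)$. The Artin--Schreier sheaf of a nonzero
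linear form has no cohomology with compact support.
\end{proof}

Let $Y_D\subset Y^y$ be the largest open substack at all points of which $D$ is
large. Largeness is constant along orbits and $\act$ is an open map, so $Y_D$ is
preserved by $\cH_D$. Since $f$ is surjective, $Y_D$ is stable.

On a quasi-compact open substack of $Y^y$ the degrees of the $D_i$ are bounded. So
the flags, and with them the bundles $(\gr^j\cU)(-\Delta)$, form bounded families.
By Serre vanishing, such a substack lies in $Y_{ny}$ for $n\gg0$. In particular,
the $Y_D$ cover $Y$.

\begin{Pp}\label{orbit}
For a complex $F$ on a stable locally closed substack $S\subset Z$ the following
are equivalent.

\noindent a) $F\in\D^W(S)$.

\noindent b) For every $z\in S$, with $q=\pi(z)$, there is a divisor $D$ large at
$q$ such that the pull-back of $F$ under $\cH_q\to S$, $h\mapsto hz$, is
isomorphic to $F_z\otimes\cL(\chi)$.

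\noindent c) For every $z\in S$ the pull-back of $F$ to $\Bun_{\cU}$ is isomorphic
to $F_z\otimes\cL(\xi_z)$ if $z$ is regular, and is zero otherwise.
\end{Pp}

\begin{proof}
Clearly a) implies b). Assume b). If $F_z=0$, then $F$ vanishes on the orbit, as
$f$ is surjective. If $F_z\ne0$, then $F_z\otimes\cL(\chi)$ is a nonzero pull-back
under $f$, so $f_!\cL(\chi)\ne0$. By Lemma~\ref{key} and (\ref{inj}), the point $z$
is regular. Now c) follows from (\ref{res}), because $f^*$ is fully faithful.

Assume c). For any $D$, large or not, (\ref{res}) shows that
$\act^*F\otimes\cL(-\chi)$ is constant on each fibre of $\pr$. By A.1 this gives a).
\end{proof}

\head{3. Whittaker functors}

\begin{Th}[\cite{Ly}, Theorem 1]\label{T1}
For $r=0,1,2$ the functor $\pi_!$ is a t-exact equivalence $\D^W(Z)\iso\D'(Y)$. For
$F\in\D^W(Z)$ the natural map $\pi_!F\to\pi_*F$ is an isomorphism.
\end{Th}

The inverse equivalences are then also t-exact. They are the \emph{Whittaker
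functors} $W_0,W_1,W_2$, denoted by $W_{1,0,ex}$, $W_{1,2,ex}$, $W_{2,3,ex}$ in
\cite{Ly}.

In 3.1--3.3 we fix $D=ny$ and prove the theorem with $Y$ replaced by any stable
open substack of $Y_D$. There the affine-linear map $\iota:Z\to E^*$ is injective
on fibres by (\ref{inj}). By Nakayama's lemma it is a closed immersion.

\pt{3.1 {\scshape Full faithfulness}} Let $F\in\D^W(Z)$, and let $?$ be $!$ or $*$.
By base change along the smooth map $\act$, the complex $\act^*\pi_?F$ is the
$?$-direct image of $\act^*F=\pr^*F\otimes\cL(\chi)$ under $\cH\times_YZ\to\cH$.
Base change along the smooth map $\rho$ now gives
\begin{equation}\label{four}
\act^*\pi_?F\iso\rho^*\Four_?(\iota_*F).
\end{equation}
This is functorial in $F$ and compatible with the maps from $!$ to $*$.

By A.1 and A.2, the functors $\act^*$, $\rho^*$, $\Four_!$, $\iota_*$ are fully
faithful, and $\Four_!=\Four_*$. Hence $\pi_!$ is fully faithful on $\D^W(Z)$, and
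$\pi_!F=\pi_*F$. Let $h$ and $e$ be the relative dimensions of $\cH$ and $E$ over
$Y$. The functors $\act^*[h]$, $\rho^*[h-e]$ and $\Four_![e]$ are t-exact, so
$\pi_!$ is t-exact on $\D^W(Z)$.

Moreover, $\pi_!F\in\D'(Y)$. Indeed, for $r>0$ the groupoid attached to $U_{r-1}$
and $my$ is contained in $\cH_{my}$. On it $\chi$ does not depend on the added
section, and is the character used to define $\D'(Y)$. By base change, $\pi_!F$ is
equivariant under this groupoid for every $m$. Apply Proposition~\ref{orbit} in
the case $r-1$.

\pt{3.2 {\scshape Averaging}} For a complex $C$ on $E^*$ or on $Z$ put
$$
\Av(C)=\pr_!\big(\act^*C\otimes\cL(-\chi)\big)[2h](h).
$$
This complex is $\cH$-equivariant, by base change and the substitution
$(h_1,h_2)\mapsto(h_1,h_2h_1)$ on pairs of composable arrows. For equivariant $F$
we have
$$
\Hom(\Av C,F)=\Hom(\act^*C,\pr^*F\otimes\cL(\chi))
=\Hom(\act^*C,\act^*F)=\Hom(C,F).
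$$
So $\Av$ is left adjoint to the inclusion of equivariant complexes.

Now let $K\in\D'(Y)$. Write $\pi_E:E^*\to Y$ for the projection, and set
$F=\Av(\pi_E^*K)$. For $r>0$ the modifications in $\cH$ by elements of $U_{r-1}$
belong to the groupoid attached to $U_{r-1}$ and $2D$, so $K$ is equivariant under
them. In particular $\act^*K=\pr^*K$ on $\rho^{-1}(0)$. This also holds for $r=0$,
where $\rho^{-1}(0)$ is the unit section. Integrating first along $E^*$ and using
orthogonality of characters (A.2), we get
$$
\pi_{E!}F=\pr_!\big(\act^*K|_{\rho^{-1}(0)}\big)[2h-2e](h-e)=K.
$$

\pt{3.3 {\scshape Support}} We claim that $F$ is supported on $Z$. Suppose that the
stalk
$$
F_\xi\sim\RG_c\big(\cH_q,\act^*K\otimes\cL(-\langle\rho,\xi\rangle)\big)
$$
at $\xi\in E_q^*$ is nonzero. On $\cH_q$ the complex $\act^*K$ is a pull-back under
$f$. By Lemma~\ref{key} and the projection formula, $\xi$ extends to a global
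section of $V^*\otimes\Omega$. For $r<2$ the claim follows from $(*)$.

For $r=2$ write this section as $(c,t)$, and write $\rho=(\rho_1,\rho_2)$. A fibre of
$\rho_2$ consists of $U_1$-modifications of one point, and $\rho_1$ makes it an
iterated affine bundle over the first summand of $E_q$. On this fibre the integrand
is a constant complex tensored with $\cL(\langle\rho_1,1-c\rangle)$. Its cohomology
must be nonzero for some fibre, so $c|_D=1$. Applying (\ref{inj}) to $(c-1,0)$ gives
$c=1$, and the claim follows from $(*)$ again.

Thus $F$ is an $\cH_D$-equivariant complex on $Z$ with $\pi_!F=K$. It lies in
$\D^W(Z)$ by Proposition~\ref{orbit}. So $\pi_!$ is essentially surjective.

\pt{3.4} Return to the whole of $Y$. The stable open substacks contained in some
$Y_D$ form a covering closed under finite intersections. Membership in $\D^W(Z)$
and $\D'(Y)$, t-exactness, and the invertibility of $\pi_!F\to\pi_*F$ can be checked
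on this covering. Over each of its members $\pi_*$ is an equivalence. By descent
(A.3) it is an equivalence over $Y$. Theorem~\ref{T1} is proved.\qed

\pt{3.5} For $K\in\D'(Y)$ let $\epsilon_K:\pi^*K\to W_rK$ be adjoint to the
isomorphism $K\iso\pi_*W_rK$.

\begin{Cor}\label{coef}
Every map from $\pi^*K$ to a Whittaker complex factors uniquely through
$\epsilon_K$. Over $Y_D$ the map $\Av(\epsilon_K)$ is an isomorphism. At a regular
point $z$ the map $\epsilon_K$ induces an isomorphism
$$
I(\cU,\xi_z,K)\iso I(\cU,\xi_z,W_rK)\sim(W_rK)_z.
$$
\end{Cor}

\begin{proof}
For a Whittaker complex $F$ we have
$\Hom(W_rK,F)=\Hom(K,\pi_*F)=\Hom(\pi^*K,F)$. The same holds over $Y_D$, where
Whittaker means $\cH_D$-equivariant by Proposition~\ref{orbit}. The adjunction of
3.2 gives the second assertion. For the third, take the stalk of
$\Av(\epsilon_K)$ at $z$, and use (\ref{res}) and the contractibility of $f$.
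\end{proof}

\begin{Rem}
The argument for $r=0$ also proves the analogue for the Siegel parabolic
(\cite{Ly}, Theorem~3). There $Y$ classifies $G$-bundles with an isotropic subsheaf
$L\subset M$ of rank 2, the added section is a map
$\on{Sym}^2L\to\cA\otimes\Omega$, and $\D'(Y)=\D(Y)$. Let $L'$ be the saturation of
$L$. Take $\cU=V=\on{Sym}^2L'\otimes\cA^{-1}$ and $\Delta=2\on{div}(L'/L)$. Property
$(*)$ holds because a form on $L'$ restricts to $L$.
\end{Rem}

\head{4. Cuspidality and hyper-cuspidality}

\pt{4.1} Take a point of $\Q_1$ and a lagrangian subbundle $L_2\supset L_1$. This
flag defines a group scheme $\cU_2$. Its subgroups $\cU_0$ and $\cU_1$ are normal,
and so is the unipotent radical $\cU_P$ of the stabilizer of $L_2$. For
$K\in\D(\Q_1)$ set
$$
K^0=i_0^*W_0K\in\D^W(\Q_1),\qquad K^1=W_1K^0,\qquad K^2=W_2(K^1|_{\Q_2}).
$$

\begin{Def} A complex $K\in\D(\Q_1)$ is \emph{cuspidal} if
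$I(\cU_1,0,K)=I(\cU_P,0,K)=0$ at every point and for every $L_2$. It is
\emph{hyper-cuspidal} if $K^0=0$. A complex $F\in\D(\Q_2)$ is \emph{cuspidal} if
$I(\cU_P,0,F)=0$ at every point, with $L_2$ given by $t_2$.
\end{Def}

By base change, these integrals are the stalks of the constant terms of
(\cite{Ly}, Sect.~4.2). So the definitions agree with those of \emph{loc.cit.} The
subscripts $cusp$ and $hcusp$ denote the corresponding full subcategories.

\begin{Th}[\cite{Ly}, Theorem 2 and Proposition 7]\label{T2}
Hyper-cuspidal complexes are cuspidal. There are equivalences
$$
\D_{cusp}(\Q_1)/\D_{hcusp}(\Q_1)\iso\D^W_{cusp}(\Q_1)\iso
\D^W_{cusp}(\Q_2)\iso\D^W(\Q_3).
$$
The first is induced by $K\mapsto K^0$, and its inverse by the inclusion. The other
two are $W_1$ and $W_2$ followed by restriction to the complement of the zero
section.
\end{Th}

\pt{4.2} The theorem will follow formally from Theorem~\ref{T1} and the next lemma.

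\begin{Lm}\label{cusp}
i) A complex $K\in\D(\Q_1)$ is cuspidal if and only if $i_0^*K^1=0$ and
$i_0^*K^2=0$.

\noindent ii) A complex $F\in\D^W(\Q_2)$ is cuspidal if and only if $i_0^*W_2F=0$.
\end{Lm}

\begin{proof}
We integrate in stages. Let $\cN'\subset\cN$ be two of the above group schemes. The
fibres of $\Bun_{\cN}\to\Bun_{\cN/\cN'}$ are the stacks $\Bun_{\cN'}$ attached to
the $\cN$-twists of the given point. So, if $I(\cN',\xi,C)=0$ at all these twists,
then $I(\cN,\xi,C)=0$.

i) By Corollary~\ref{coef}, the cone of $i_0^*\epsilon_K:K\to K^0$ is killed by
$I(\cU_0,0,-)$ at every point. Likewise, the cone of $\pi^*K^0\to K^1$ is killed by
$I(\cU_1,\xi_z,-)$ at every regular $z$. A point of $\Q_2$ is regular exactly when
$D_2\ge2D_1$, so a regular point of $\Q_{3,ex}$ lies over a regular point of $\Q_2$.
Integration in stages and Corollary~\ref{coef} now give
\begin{equation}\label{stalk}
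(K^r)_z\sim I(\cU_r,\xi_z,K^{r-1})\cong I(\cU_r,\xi_z,K)
\qquad(r=1,2,\ z\text{ regular}).
\end{equation}
At other points $K^r$ vanishes, by Proposition~\ref{orbit}. In particular,
$i_0^*K^1=0$ if and only if all $I(\cU_1,0,K)$ vanish. Assume that they do.

Fix $q\in\Q_1$ and $L_2$. The quotient $N=\cU_2/\cU_P$ is the line bundle
$\HOM(L_2/L_1,L_1)$. Let $C$ be the $!$-direct image of $K$ under
$\Bun_{\cU_2}\to\HH^1(X,N)$. Up to shift and twist, its stalks are the integrals
$I(\cU_P,0,K)$ at the twists of $(q,L_2)$. So $K$ is cuspidal if and only if $C=0$
for all $(q,L_2)$.

The stalks of the Fourier transform of $C$ are the integrals $I(\cU_2,s,K)$, where
$s$ runs through the sections of $N^*\otimes\Omega=(L_2/L_1)(-D_1)$. For $s=0$ the
integral vanishes, as we may integrate over $\cU_1$ first. The triples $(q,L_2,s)$
with $s\ne0$ correspond, by $t_2=t_1\wedge s$, to the regular points of $\Q_{3,ex}$
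with $t_3=0$. By (\ref{stalk}), their integrals are the stalks of $K^2$ at these
points. Hence all the $C$ vanish if and only if $i_0^*K^2=0$.

ii) Let $q\in\Q_2$ and $z=i_0(q)$. If $D_2\ge2D_1$ fails, then $(W_2F)_z=0$, and
$F$ vanishes on the $\cU_2$-orbit of $q$. Otherwise $F\otimes\cL(-\xi_z)$ descends
from $\Bun_{\cU_2}$ to $\Bun_{\cU_2/\cU_1}$, by Proposition~\ref{orbit} and A.1. The
maps from $\Bun_{\cU_2}$ and $\Bun_{\cU_P}$ to this stack are both contractible, and
$\xi_z$ is trivial on $\cU_P$. So
$(W_2F)_z\sim I(\cU_2,\xi_z,F)\sim I(\cU_P,0,F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $K'\in\D^W(\Q_1)$ we have $W_0K'=i_{0*}K'$, because $\pi_!i_{0*}K'=K'$.
Therefore
$$
\Hom(K^0,K')=\Hom(W_0K,W_0K')=\Hom(K,K').
$$
So $K\mapsto K^0$ is left adjoint to the inclusion $\D^W(\Q_1)\subset\D(\Q_1)$, and
$(K^0)^0=K^0$. By Lemma~\ref{cusp}, $K$ is cuspidal if and only if $K^0$ is. Thus
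hyper-cuspidal complexes are cuspidal, and they form the kernel of a functor
$\D_{cusp}(\Q_1)\to\D^W_{cusp}(\Q_1)$ with a fully faithful right adjoint. Such a
functor is a Verdier quotient by its kernel. This is the first equivalence.

For $i=2,3$, extension by zero identifies $\D^W(\Q_i)$ with the kernel of $i_0^*$ on
$\D^W(\Q_{i,ex})$. The other two equivalences follow from Theorem~\ref{T1} and
Lemma~\ref{cusp}.
\end{proof}

\head{5. Hecke functors}

\pt{5.1} A modification of type $\gamma$ of $(M,\cA)$ at $x\in X$ is a $G$-bundle
$(M',\cA(x))$ with $M'(-x)\subset M\subset M'$, such that the forms are compatible
and $M/M'(-x)$ is lagrangian in $M'/M'(-x)$. Sections $t_i$ for $M$ give sections
for $M'$. For any of the stacks $S$ of 2.2, consider the stack classifying a point
of $S$ with such a modification. Let $\gp$ be its projection to $X\times S$, and let
$\gq$ be the map to $S$ given by $M'$. The Hecke functor is
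$$
\HH^\gamma=\gp_!\gq^*[3](\tfrac32):\D(S)\to\D(X\times S).
$$
Sect.~2--4 apply without change to $X\times S$, the groupoids acting trivially on
the factor $X$.

\begin{Pp}
The functor $\HH^\gamma$ preserves Whittaker complexes and commutes with each $W_r$.
It preserves the categories of Theorem~\ref{T2} and commutes with the equivalences
between them.
\end{Pp}

\begin{proof}
By base change, $\HH^\gamma$ commutes with $\pi^*$, with $i_0^*$, and with
restriction to the complement of the zero section. Modifications at distinct points
commute. So over $(X-y)\times Y^y$ the groupoid $\cH_{ny}$ acts on the Hecke
correspondence, compatibly with $\gp$, $\gq$ and $\chi$. Over this open substack
$\HH^\gamma$ therefore preserves equivariance and commutes with $\Av$, whose
definition makes sense over all of $Y^y$. By Proposition~\ref{orbit}, $\HH^\gamma$
preserves Whittaker complexes.

Let $K\in\D'(Y)$. By Corollary~\ref{coef}, the map $\HH^\gamma(\epsilon_K)$ factors
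uniquely as
$$
\pi^*\HH^\gamma K\xrightarrow{\ \epsilon\ }W_r\HH^\gamma K
\xrightarrow{\ \beta\ }\HH^\gamma W_rK.
$$
Given $(x,z)\in X\times Z$, choose $y\ne x$ outside $\Delta$. The modifications of
$z$ at $x$ form a projective family lying over $Y^y$. So for $n\gg0$ they all lie
over $Y_{ny}$, and so does $z$. By Corollary~\ref{coef}, both $\Av(\epsilon)$ and
$\Av\HH^\gamma(\epsilon_K)=\HH^\gamma\Av(\epsilon_K)$ are isomorphisms at $(x,z)$.
Hence so is $\Av(\beta)=\beta$.

Thus $\HH^\gamma$ commutes with $W_r$, and so with $K\mapsto K^r$. The remaining
assertions follow from Lemma~\ref{cusp}.
\end{proof}

\head{6. Waldspurger model for $\GL_2$}

\pt{6.1} We recall the definitions of (\cite{Ly}, Sect.~8.2--8.4). Let
$\varpi:\tilde X\to X$ be a double covering, possibly ramified, with $\tilde X$
smooth. Fix $x\in X$ and a rank one local system $\tilde E$ on $\tilde X$. Let
$A\tilde E$ be the corresponding local system on $\Pic\tilde X$. Its pull-back
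under $\cB\mapsto\cB(\tilde x)$ is $A\tilde E\otimes\tilde E_{\tilde x}$.

A point of the ind-stack $\Wald$ consists of a rank 2 bundle $L$ on $X$ and a line
bundle $\cB$ on $\varpi^{-1}(X-x)$, with an identification $L|_{X-x}=\varpi_*\cB$.
The sections of $L$ generate an extension $\cB_{ex}$ of $\cB$ to $\tilde X$. This is
the smallest extension with $L\subset\varpi_*\cB_{ex}$. The locally closed substack
$\Wald^m$ classifies the pairs $(\cB_{ex},L)$ so obtained for which $L$ has colength
$m$. Let $\cW_m$ be the intermediate extension of the pull-back of $A\tilde E$ to
$\Wald^m$, shifted and twisted by $[a](\frac a2)$ with $a=\dim\Wald^m$. The substack
$\Wald^0=\Pic\tilde X$ is closed.

For $\lambda=(a_1\ge a_2)$ say that $L$ has position $\lambda$ relative to $L'$ if
$L\subset L'(-a_2x)$ with quotient $\cO/\cO(-(a_1-a_2)x)$. Consider the stack
classifying $(L',\cB)\in\Wald$ and a bundle $L$ in position $\le\lambda$ relative to
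$L'$. Let $\gp$ and $\gq$ send such a point to $(L,\cB)$ and $(L',\cB)$. The map
$\gp$ is proper. The map $\gq$ is a fibration whose fibre is an irreducible Schubert
variety, with intersection cohomology sheaf $\cA_\lambda$. Put
$\HH(\cA_\lambda,K)=\gp_!(K\,\tilde\boxtimes\,\cA_\lambda)$, the twisted product
being formed along $\gq$.

\begin{Th}[\cite{Ly}, Theorem 4]
For $d\ge0$ there are canonical isomorphisms
$$
\HH(\cA_{(d,0)},\cW_0)\iso\cW_d,\qquad
\HH(\cA_{(1,1)},\cW_d)\iso\cW_d\otimes\tilde E_{\tilde x_1}\otimes\tilde E_{\tilde x_2}.
$$
Here $\varpi^*x=\tilde x_1+\tilde x_2$, with $\tilde x_1=\tilde x_2$ in the
nonsplit case.
\end{Th}

\begin{proof}
For $\lambda=(d,0)$ the closed substack $\cY=\gq^{-1}(\Wald^0)$ classifies a line
bundle $\cB'$ on $\tilde X$ and a subsheaf $L\subset\varpi_*\cB'$ of colength $d$ at
$x$. Let $\cY^\circ$ be the open substack where $L$ generates $\cB'$. By definition,
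$\gp$ identifies it with $\Wald^d$. It meets every fibre of $\gq|_{\cY}$: take the
lattice spanned by $(\varpi_*\cB')(-dx)$ and a local generator of $\cB'$. On
$\cY^\circ$ we have $L\not\subset(\varpi_*\cB')(-x)$, so $L$ has position exactly
$\lambda$. Hence $\cW_0\,\tilde\boxtimes\,\cA_\lambda$ is the intermediate extension
to $\cY$ of $\cW_d|_{\Wald^d}$.

Over a point of $\Wald^m$, the points of $\cY$ are the $\cB'=\cB_{ex}(\tilde D)$,
where $\tilde D$ is an effective divisor of degree $d-m$ supported on
$\varpi^{-1}(x)$. There are finitely many of these. So the proper map
$\gp|_{\cY}$ is finite, and the preimage of $\Wald^d$ is $\cY^\circ$. Direct image
under a finite map is t-exact, hence commutes with intermediate extension. This
gives the first isomorphism.

The functor $\HH(\cA_{(1,1)},-)$ is the pull-back under the automorphism
$L\mapsto L(x)$. This automorphism preserves $\Wald^d$ and replaces $\cB_{ex}$ by
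$\cB_{ex}(\tilde x_1+\tilde x_2)$, which gives the second isomorphism.
\end{proof}

\head{Appendix A. Fourier transforms and descent}

\medskip\noindent We use the six operations, base change and the perverse
t-structure on algebraic stacks (\cite{LO,LZ}), together with the following
standard facts.

\pt{A.1} Let $f$ be contractible of relative dimension $d$. Then $f^*$ is fully
faithful and $f^*[d]$ is t-exact. A complex is a pull-back under $f$ if and only if
its restriction to every fibre is constant, that is, pulled back from
$\on{Spec}k$.

Indeed, $f^!=f^*[2d](d)$. So the adjunction maps $f_!f^!\to\on{id}$ and
$C\to f^!f_!C$ commute with base change, and we may check the assertions over a
point, where they follow from Poincar\'e duality. By full faithfulness and
exactness, a complex is a pull-back if and only if its perverse cohomology sheaves
are.

\pt{A.2} Let $E\to S$ be a vector bundle of rank $e$, with zero section $0$, and let
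$\pr:E\times_SE^*\to E$ be the projection. Orthogonality of characters is the
formula
$$
\pr_!\cL(\pm\langle\,,\rangle)=0_*\Qlb[-2e](-e).
$$
For $F\in\D(E^*)$ and $?=!$ or $*$, put
$\Four_?(F)=\pr_?(F\otimes\cL(\langle\,,\rangle))$. Then $\Four_!$ is an
equivalence, the map $\Four_!\to\Four_*$ is an isomorphism, and $\Four_![e]$ is
t-exact (\cite{La}, Sect.~1.2--1.3). These statements pass from schemes to stacks:
the first follows from orthogonality and base change, and the other two are local
on $S$ in the smooth topology.

\pt{A.3} The categories $\D(O)$, for $O$ open in $S$, are the homotopy categories of
a Zariski sheaf of stable $\infty$-categories (\cite{LZ}). Full subcategories defined
by local conditions form subsheaves, and direct image commutes with restriction to
open substacks. Consequently, a direct image functor between such subcategories is
an equivalence if it is one over each member of an open covering and over their
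finite intersections.

\begin{thebibliography}{99}
\bibitem{B} D. Beraldo, On the extended Whittaker category, arXiv:1411.7982.
\bibitem{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen, Whittaker patterns in the
geometry of moduli spaces of bundles on curves, Ann. of Math. 153 (2001), 699--748.
\bibitem{G} D. Gaitsgory, On a vanishing conjecture appearing in the geometric
Langlands correspondence, Ann. of Math. 160 (2004), 617--682.
\bibitem{G2} D. Gaitsgory, The local and global versions of the Whittaker category,
arXiv:1811.02468.
\bibitem{LO} Y. Laszlo, M. Olsson, The six operations for sheaves on Artin stacks II:
adic coefficients, Publ. Math. IH\'ES 107 (2008), 169--210; Perverse sheaves on Artin
stacks, arXiv:math/0606175.
\bibitem{La} G. Laumon, Transformation de Fourier, constantes d'\'equations
fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987), 131--210.
\bibitem{LZ} Y. Liu, W. Zheng, Enhanced six operations and base change theorem for
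higher Artin stacks, arXiv:1211.5948; Enhanced adic formalism and perverse
t-structures for higher Artin stacks, arXiv:1404.1128.
\bibitem{Ly} S. Lysenko, Whittaker and Bessel functors for $\GSp_4$, Ann. Inst.
Fourier 56 (2006), 1505--1565. Numbering refers to arXiv:math/0310361.
\bibitem{PS} I. I. Piatetski-Shapiro, On the Saito--Kurokawa lifting, Invent. Math.
71 (1983), 309--338.
\bibitem{W} J.-L. Waldspurger, Sur les valeurs de certaines fonctions $L$ automorphes
en leur centre de sym\'etrie, Compositio Math. 54 (1985), 173--242.
\end{thebibliography}
\end{document}
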